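\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Curves}{{\mathcal O}^1_0}
\DeclareMathOperator{\rh}{rh}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}
\def\bar{\overline}

\begin{document}

\title{Entire curves and symplectic non-squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract.
We give a short proof of the theorem of Sukhov and Tumanov that a domain
symplectically embedded in a cylinder of radius $R$ has holomorphic radius
at most $R$. The proof works in every dimension and includes Gromov's
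non-squeezing theorem. The required $J$-complex curve is parametrized by the
whole plane, so no boundary value problem has to be solved.
\bigskip

\section{Introduction}

Gromov \cite{Gr} obstructs a symplectic embedding into a cylinder by finding
a $J$-complex curve of small area through a given point. Usually the curve is
a sphere or a disc with a boundary condition, and this determines its area.
In this paper we use an entire curve and estimate the area of the part lying
in the cylinder. The same estimate serves to prove that the curve exists.

We write $\D$ for the unit disc in $\C$, $\B$ for the unit ball in $\C^n$,
$m$ for the Lebesgue measure in $\C$, and $\omega=\sum dx_j\wedge dy_j$ for
the standard symplectic form of $\C^n$, $n\ge2$. By a
{\it symplectomorphism} we mean a $C^1$-diffeomorphism $\phi$ such that
$\phi^*\omega=\omega$. The following notion comes from \cite{ST1}.

\begin{definition}
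For an open set $G\subset\C^n$ with $0\in G$, let $\Curves(G)$ be the family
of closed complex analytic subsets of $G$ that have pure dimension one and
contain $0$. The holomorphic radius of $G$ is
$$
\rh(G)=\inf\{\sqrt{\area(X)/\pi}: X\in\Curves(G)\},
$$
where the area is Euclidean and $\inf\emptyset=+\infty$.
\end{definition}

Our goal is the main rigidity result of Sukhov and Tumanov
\cite[Theorem 1.2]{ST1}, which they state for $n=2$.

\begin{thm}
\label{rigidity}
Let $R>0$, and let $\phi:G_1\to G_2$ be a symplectomorphism of domains in
$\C^n$ with $0\in G_1$ and $G_2\subset R\D\times\C^{n-1}$. Then some
$X\in\Curves(G_1)$ has area at most $\pi R^2$. In particular,
$\rh(G_1)\le R$.
\end{thm}

Lelong's inequality (see \cite{Ch}) says that $\area(X)\ge\pi r^2$ for every
$X\in\Curves(r\B)$. Thus Gromov's theorem is a special case.

\begin{cor}
If $r\B$ is symplectomorphic to a domain in $R\D\times\C^{n-1}$, then
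$r\le R$.
\end{cor}

We deduce Theorem \ref{rigidity} from the following existence result.
Operator norms on $\C^n$ are taken with respect to the Euclidean norm.

\begin{thm}
\label{curve}
Let $K\subset\C$ be compact. Let $A:\C^n\to{\rm End}_\R(\C^n)$ be continuous,
with compact support contained in $K\times\C^{n-1}$, and let $\|A\|<1$
everywhere. Then for every $q\in\C^n$ there are $p>2$ and a proper continuous
map $f:\C\to\C^n$ of class $W^{1,p}_{\rm loc}$ such that $f(0)=q$,
\begin{equation}
\label{CR}
f_{\bar\zeta}=A(f)f_\zeta
\end{equation}
almost everywhere, and
\begin{equation}
\label{bound}
\int_E f^*\omega\le m(K),\qquad\text{where } E=f^{-1}(K\times\C^{n-1}).
\end{equation}
\end{thm}

In \cite{ST1}, Theorem \ref{rigidity} is derived from a theorem on filling
totally real tori by Levi-flat hypersurfaces, whose proof involves deformation
theory, positivity of intersections, and Gromov compactness. We neither use
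nor reprove the filling theorem. Another construction of discs, by Gromov's
method, is given in \cite{ST2}. Faisal \cite{Fa} treats the ball with moduli
spaces of spheres but without bubbling analysis.

The closest work, and the simplest earlier proof known to us, is a later paper
of Sukhov and Tumanov \cite{ST3}. It is written for the ball, but its discs
also yield Theorem \ref{rigidity}. There (\ref{CR}) is solved by a contraction
in $L^p$ followed by the Schauder theorem, and we borrow this scheme. Most of
the work in \cite{ST3} is caused by the boundary of the disc. The base of the
cylinder is changed to a triangle, which leads to a boundary value problem with
discontinuous coefficients. This requires two weighted Cauchy--Green operators
with their own $L^p$ theory, and Sobolev regularity of the conformal map onto
the triangle. The preimage of $q$ enters the fixed point problem as a further
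unknown, and one has to show afterwards that it is an interior point and that
the disc has the correct boundary values. None of these steps occurs below. We
need only the ordinary Cauchy and Beurling transforms, and $f(0)=q$ holds by
construction. The one added step is the removal of a cut-off, which follows in
a few lines from (\ref{bound}).

Several other ingredients are known. Gaussier and Sukhov \cite{GS} construct
entire $J$-complex curves with the Cauchy transform when $J$ is close to the
standard structure. Solving scalar Beltrami equations on the whole plane,
including nonlinear ones, is classical \cite{Ah,AIM}, and so is the use of the
$L^2$ isometry of the Beurling transform to estimate areas under
quasiconformal maps (see \cite{AIM,EH}). Finally, the passage from Theorem
\ref{curve} to Theorem \ref{rigidity} is Gromov's argument, completed by
Bishop's theorem as in \cite{ST1}. Our contribution is the observation that
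(\ref{bound}) needs no boundary condition and supplies the {\it a priori}
estimate for (\ref{CR}).

\section{Cauchy--Riemann equations}

We first recall how a symplectomorphism $\phi:G_1\to G_2$ gives rise to
(\ref{CR}). The next lemma is the standard fact that $\omega$ tames the direct
image $J$ of the complex structure of $\C^n$, in the form we need.

\begin{lemma}
\label{tame}
There is a continuous map $A_\phi:G_2\to{\rm End}_\R(\C^n)$ with
$\|A_\phi\|<1$ and the following property. If $V\subset\C$ is open, $p>2$, and
a continuous map $f:V\to G_2$ of class $W^{1,p}_{\rm loc}$ satisfies
$f_{\bar\zeta}=A_\phi(f)f_\zeta$, then $g=\phi^{-1}\circ f$ is holomorphic.
\end{lemma}

\proof
At a point $Z\in G_1$ write $d\phi=P+Q$, where $P$ is complex linear and $Q$
is antilinear. Since $\omega(u,iv)$ is the Euclidean inner product of $u$ and
$v$, we have
$$
|v|^2=\omega(v,iv)=\omega\bigl(Pv+Qv,\,i(Pv-Qv)\bigr)=|Pv|^2-|Qv|^2.
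$$
Hence $P$ is invertible, and $A_\phi(\phi(Z)):=QP^{-1}$ has norm less than
$1$. The map $g$ is of class $W^{1,p}_{\rm loc}$, and the chain rule for
$f=\phi\circ g$ gives
$$
f_\zeta=Pg_\zeta+Qg_{\bar\zeta},\qquad
f_{\bar\zeta}=Pg_{\bar\zeta}+Qg_\zeta.
$$
Substituting $Q=A_\phi P$, we find
$0=f_{\bar\zeta}-A_\phi f_\zeta=(I-A_\phi^2)Pg_{\bar\zeta}$.
So $g_{\bar\zeta}=0$ almost everywhere, and $g$ is holomorphic by Weyl's
lemma. Q.E.D.
\medskip

The Cauchy transform, normalized to vanish at the origin, and the Beurling
transform are
$$
Th(\zeta)=\frac1\pi\int_\C h(t)\Bigl(\frac1{\zeta-t}+\frac1t\Bigr)dm(t),
\qquad
Sh(\zeta)=-\frac1\pi\,{\rm p.v.}\!\int_\C\frac{h(t)\,dm(t)}{(\zeta-t)^2}.
$$
We use the following textbook facts \cite[Chapter V]{Ah}. Here $\|\cdot\|_p$
is the norm of $L^p=L^p(\C)$.

\begin{prop}
\label{TS}
Let $2<p<\infty$ and $\alpha=1-2/p$.
\begin{itemize}
\item[(i)] For $h\in L^p$ we have $(Th)_{\bar\zeta}=h$ and $(Th)_\zeta=Sh$ as
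distributions, $Th(0)=0$, and
$|Th(\zeta)-Th(\zeta')|\le c_p\|h\|_p|\zeta-\zeta'|^\alpha$.
\item[(ii)] The operator $S$ is an isometry of $L^2$. It is bounded on $L^p$,
and its norm $s_p$ tends to $1$ as $p\to2$.
\end{itemize}
\end{prop}

We apply $T$ and $S$ to $\C^n$-valued functions componentwise. The proposition
remains true, since comparing the $\ell^2$ and $\ell^p$ norms of $\C^n$ changes
the constants by a factor of at most $n^{1/2-1/p}$. From now on $c_p$ and $s_p$
refer to this case.

\section{Area estimate}

Fix $q\in\C^n$ and $p>2$, and put $e=(1,0,\dots,0)$. We consider maps
$f=(z,w):\C\to\C\times\C^{n-1}$ of the form
\begin{equation}
\label{form}
f(\zeta)=q+\zeta e+Th(\zeta),\qquad h=(h_1,\dots,h_n)\in L^p.
\end{equation}
By Proposition \ref{TS}, such a map is continuous and of class
$W^{1,p}_{\rm loc}$, with $f(0)=q$, $f_{\bar\zeta}=h$, $f_\zeta=e+Sh$, and
\begin{equation}
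\label{growth}
|z(\zeta)-\zeta|\le|q|+c_p\|h\|_p|\zeta|^\alpha.
\end{equation}
Since $\alpha<1$, both $z$ and $f$ are proper. For a scalar or vector function
$u$ put $\Jac u=|u_\zeta|^2-|u_{\bar\zeta}|^2$. Then
$$
f^*\omega=\Jac f\,dm=(\Jac z+\Jac w)\,dm.
$$

\begin{lemma}
\label{area}
Let $f$ have the form (\ref{form}), let $K\subset\C$ be compact, and let
$E=z^{-1}(K)$. If $h=0$ outside $E$, then $\int_E f^*\omega\le m(K)$.
\end{lemma}

\proof
The set $E$ is compact, so $h\in L^2$. Let $\rho\in C_0^\infty(\C)$ be
non-negative and equal to $1$ on $K$. Outside $E$ we have $f_{\bar\zeta}=0$,
so $\Jac z\ge0$ and $\Jac w\ge0$ there. Therefore
$$
\int_E f^*\omega\le\int_\C\rho(z)\Jac z\,dm+\int_\C\Jac w\,dm.
$$
The last integral equals $\sum_{j\ge2}(\|Sh_j\|_2^2-\|h_j\|_2^2)=0$. Since
$\int\rho\,dm$ can be made arbitrarily close to $m(K)$, it remains to check
the degree formula
\begin{equation}
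\label{degree}
\int_\C\rho(z)\Jac z\,dm=\int_\C\rho\,dm.
\end{equation}

We prove it for every map of the form (\ref{form}). First let
$h\in C_0^\infty$, so that $z$ is smooth. Write $\rho\,dm=d\lambda$ with a
smooth 1-form $\lambda$ on $\C$. By (\ref{growth}), for large $t$ the segments
$[\zeta,z(\zeta)]$, $|\zeta|\ge t$, lie in $\C\setminus\supp\rho$, where
$\lambda$ is closed. Hence $z^*\lambda$ and $\lambda$ have the same integral
over the circle $|\zeta|=t$, and Stokes' formula gives (\ref{degree}). In
general, approximate $h$ in $L^p$ by functions of class $C_0^\infty$. The
corresponding maps $z_k$ converge to $z$ locally uniformly and in
$W^{1,2}_{\rm loc}$. By (\ref{growth}), all the functions $\rho(z_k)$ vanish
outside one disc. So (\ref{degree}) passes to the limit. Q.E.D.

\section{Construction of the curve}

{\bf Proof of Theorem \ref{curve}.}
Put $a=\max\|A\|<1$ and fix $p>2$ with $as_p<1$. We solve (\ref{CR}) with the
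coefficient cut off outside a disc $r\bar\D$, and then show that for large $r$
the cut-off has no effect.

Let $r>0$. For $u\in C(r\bar\D,\C^n)$ put $B_u=A(u)$ on $r\bar\D$ and $B_u=0$
elsewhere. By the contraction principle, the equation $h=B_u(e+Sh)$ has a
unique solution $h_u\in L^p$. The equation gives
\begin{equation}
\label{linear}
\|h_u\|_p\le\frac{\|B_ue\|_p}{1-as_p},\qquad
\|h_u-h_v\|_p\le\frac{\|(B_u-B_v)(e+Sh_v)\|_p}{1-as_p}.
\end{equation}
Consider the map of the Banach space $C(r\bar\D,\C^n)$ to itself defined by
$$
u\mapsto(q+\zeta e+Th_u)|_{r\bar\D}.
$$
It is continuous by the second inequality in (\ref{linear}) and the uniform
continuity of $A$. By the first inequality, $\|h_u\|_p$ is bounded
independently of $u$. Hence the image of the map is relatively compact, by
Proposition \ref{TS}(i) and the Arzel\`a--Ascoli theorem. Schauder's theorem
now provides a fixed point $u$. Let $h=h_u$ and define $f=(z,w)$ on $\C$ by
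(\ref{form}). Then $f=u$ on $r\bar\D$, so
\begin{equation}
\label{cut}
f_{\bar\zeta}=A(f)f_\zeta\ \text{ on } r\bar\D,\qquad
f_{\bar\zeta}=0\ \text{ outside } r\bar\D.
\end{equation}

Outside $E=z^{-1}(K)$ we have $A(f)=0$, and hence $B_u=0$ and $h=0$. Thus
Lemma \ref{area} applies and gives (\ref{bound}). Since $|h|\le a|f_\zeta|$,
it follows that
$$
(1-a^2)\|f_\zeta\|_{L^2(E)}^2\le\int_Ef^*\omega\le m(K).
$$
Moreover, $e=f_\zeta-Sh$ and $\|Sh\|_2=\|h\|_2\le a\|f_\zeta\|_{L^2(E)}$.
Therefore
$$
m(E)=\|e\|_{L^2(E)}^2\le(1+a)^2\|f_\zeta\|_{L^2(E)}^2
\le\frac{1+a}{1-a}\,m(K).
$$
As $\|B_ue\|_p\le a\,m(E)^{1/p}$, the first inequality in (\ref{linear}) now
bounds $\|h\|_p$ independently of $r$. By (\ref{growth}), every $\zeta\in E$
satisfies
$$
|\zeta|\le\max_{t\in K}|t|+|q|+C|\zeta|^\alpha
$$
with $C$ independent of $r$. Since $\alpha<1$, the set $E$ lies in a disc
$r_0\D$ whose radius does not depend on $r$. Take $r=r_0$. Then $A(f)=0$
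outside $r\bar\D$, and (\ref{cut}) is the equation (\ref{CR}) on the whole
plane. Q.E.D.

\section{Non-squeezing}

We recall two classical theorems on analytic sets in an open set
$U\subset\C^n$; both can be found in \cite{Ch}.

\begin{itemize}
\item {\it Remmert's theorem} (for curves). If $V\subset\C$ is open and
non-empty and $g:V\to U$ is proper and holomorphic, then $g(V)$ is a closed
analytic subset of $U$ of pure dimension one. (A proper map cannot be constant
on a component of $V$.)
\item {\it Bishop's theorem} \cite{Bi}. A sequence in $\Curves(U)$ with areas
at most $M$ has a subsequence that converges, locally in the Hausdorff sense,
to an element of $\Curves(U)$ with area at most $M$.
\end{itemize}

\noindent
{\bf Proof of Theorem \ref{rigidity}.}
Let $U$ be a relatively compact open subset of $G_1$ containing $0$. Choose a
continuous function $\chi:\C^n\to[0,1]$ that has compact support in $G_2$ and
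equals $1$ on $\phi(U)$. Let $f$ be the map given by Theorem \ref{curve} for
$A=\chi A_\phi$ (extended by zero), $K=R\bar\D$, and $q=\phi(0)$.

The open set $V=f^{-1}(\phi(U))$ contains $0$ and lies in $E$. The map
$g=\phi^{-1}\circ f:V\to U$ is holomorphic by Lemma \ref{tame}, and $g(0)=0$.
It is proper, because $g^{-1}(L)=f^{-1}(\phi(L))$ is compact for every compact
$L\subset U$. By Remmert's theorem, $g(V)\in\Curves(U)$. The area element of
$g$ is $|g'|^2dm=g^*\omega$, which equals $f^*\omega$ since $\phi$ is
symplectic. Also $f^*\omega\ge0$ on $\C$ by (\ref{CR}). Hence
$$
\area(g(V))\le\int_Vg^*\omega=\int_Vf^*\omega\le\int_Ef^*\omega\le\pi R^2.
$$

Now exhaust $G_1$ by such sets $U_1\subset U_2\subset\dots$, and let
$X_k\in\Curves(U_k)$ be the curves just obtained. By Bishop's theorem and a
diagonal argument, a subsequence of $(X_k)$ converges in every $U_j$. Its limit
$X$ satisfies $X\cap U_j\in\Curves(U_j)$ and $\area(X\cap U_j)\le\pi R^2$ for
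all $j$. Thus $X\in\Curves(G_1)$ and $\area(X)\le\pi R^2$. Q.E.D.

\end{document}
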